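\documentclass[preprint,12pt]{elsarticle}
\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\ee}{\mathbf e}
\def \levy {L\'{e}vy}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newdefinition{definition}[equation]{Definition}
\newdefinition{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Lagging/Leading Coupled Continuous Time Random Walks and Sharp Rates of Convergence to their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Straka and Henry proved that coupled continuous time random walks (CTRWs) converge, jointly with their renewal times, whenever the underlying space-time random walks converge to a \levy\ process with strictly increasing time component. We make this theorem quantitative, with no assumption on moments, on tails, or on the dependence between jumps and waiting times. If the generators of the walk and of the \levy\ process differ by $\rho$ on the unit ball of $C^p$, then the lagging CTRW and its limit are at Prohorov distance $O(\rho^{1/(p+1)})$ in Skorohod space. For the leading CTRW the size of the first step has to be added. No logarithmic factor is lost, and the exponent is optimal for every $p>2$. For the lagging CTRW we also prove a converse: for large $p$, the Prohorov distance is at least a constant multiple of a discounted version of $\rho$. This bound is optimal as well.
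\end{abstract}
\end{frontmatter}

\section{Introduction}

In a continuous time random walk (CTRW) a particle alternates between positive waiting times $W_i$ and jumps $J_i\in\Rd$, the pairs $(J_i,W_i)$ being i.i.d.\ \cite{MW}. Scaling limits of CTRWs are standard models of anomalous diffusion \cite{MK}. Limit theorems for the coupled case, in which $J_i$ may depend on $W_i$, were obtained in \cite{BMS,ST,MS,JKMS}. Straka and Henry \cite[th.~3.6]{SH} treated general triangular arrays. They assume that the row sum processes converge to a \levy\ process $(B,S)$ with $S$ strictly increasing. They conclude that the lagging CTRW with its last renewal time, $(X^n,G^n)$, and the leading CTRW with its next renewal time, $(Y^n,D^n)$, converge in the Skorohod topology to limits $(X,G)$ and $(Y,D)$. The structure of these limits is described in \cite{MSt}.

Much less is known about the error made when a CTRW is replaced by its limit. Kolokoltsov \cite{Kol} and Sidorenko and Kolokoltsov \cite{SK} give rates for expectations of smooth functions at a fixed time, for uncoupled walks with a stable limiting clock. On path space, the classical result concerns ordinary random walks with a Brownian limit: Borovkov \cite{Bor} and Sakhanenko \cite{Sak74,Sak06} bound the Prohorov distance by the power $1/(p+1)$ of the Lyapunov fraction of order $p$, and this is optimal. For ordinary random walks with a stable limit of index in $(1,2)$, rates in fractional Sobolev norms are given in \cite{CDH}.

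In this paper we prove a bound of the Borovkov--Sakhanenko form in the full generality of the Straka--Henry theorem. Let $\A f$ be the generator of $(B,S)$ applied to $f$ at the origin, and put
\begin{align*}
\rho_p(n)=\sup_{\|f\|_{C^p}\le 1}\big|\,n\,\E[f(J^n_1,W^n_1)-f(0)]-\A f\,\big|.
\end{align*}
For $p>2$, the row sum processes converge if and only if $\rho_p(n)\to0$. We show that on every bounded time interval the Prohorov distance between $(X^n,G^n)$ and $(X,G)$ is at most $C\rho_p(n)^{1/(p+1)}$. The same holds for $(Y^n,D^n)$, up to an unavoidable term which measures the first step. For the lagging CTRW, strict increase of $S$ is replaced by a weaker condition which is necessary for convergence. We then show that the bound is attained for the usual limit processes. Finally, we bound the Prohorov distance from below by a constant multiple of a discounted version of $\rho_p$, for every law of the steps.

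In section 2 we estimate the two mappings which turn a space-time path into a lagging or a leading path. Section 3 contains the main tool, a coupling of two arbitrary random walks whose steps are close when tested against smooth functions. In section 4 we deduce the rate of convergence (Theorem~\ref{th:rate}). In section 5 we prove its optimality (Theorem~\ref{th:sharp}) and the converse (Theorem~\ref{th:converse}).

\section{Two Lipschitz estimates on Skorohod space}

Throughout, $m=d+1$ and $\Rp=[0,\infty)$. Points of $\Rm$ are written $z=(x,s)$ with $x\in\Rd$, and $|\cdot|$ is the maximum norm. Paths are defined on $\Rp$ and are right-continuous with left limits (\textbf{rcll}), and $J$ denotes the Skorohod topology. Couplings which share a marginal will be glued together by means of regular conditional distributions.

\paragraph{Distances}
For rcll paths $y',y$ and $T>0$ put
\begin{align*}
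d_T(y',y)=\inf_\lambda\,\sup_{t\le T}\ |\lambda(t)-t|\vee|y'(\lambda(t))-y(t)|,
\end{align*}
where $\lambda$ runs over the increasing homeomorphisms of $\Rp$. Then $y_n\to y$ in $J$ if and only if $d_T(y_n,y)\to0$ for all $T$ \cite[prop.~3.5.3]{EK}. We use the \textbf{Prohorov distance} in its coupling form. For rcll processes $y',y$, let $\pi_T(y',y)$ be the infimum of all $\eps>0$ for which the two processes can be coupled so that $d_T(y',y)\le\eps$ on an event of probability at least $1-\eps$. Thus $\pi_T\le1$, and $y_n\Rightarrow y$ in $J$ if and only if $\pi_T(y_n,y)\to0$ for all $T$.

\paragraph{Lagging and leading paths}
Let $\alpha=(\beta,\sigma)$ be an rcll path in $\Rd\times\Rp$ with $\alpha(0)=0$ and with $\sigma$ non-decreasing and unbounded. Put $\ell(t)=\inf\{u:\sigma(u)>t\}$. As in \cite{SH}, let $\Psi\alpha=\alpha\circ\ell$, and let $\Phi\alpha$ be the rcll version of $t\mapsto\alpha(\ell(t-)-)$. Taking the right-hand limit shows that $\Phi\alpha(t)$ equals $\alpha(\ell(t)-)$ if $\sigma(\ell(t))>t$, and equals $\alpha(\ell(t))$ if $\sigma(\ell(t))=t$. In other words, $\Phi\alpha(t)$ is the limit of $\alpha(u)$ as $u$ increases through the set $\{\sigma\le t\}$. Likewise $\Phi\alpha(t-)$ is the limit through $\{\sigma<t\}$.

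\begin{definition}
The path $\alpha$ is \textbf{regular} if $\sigma(u)=\sigma(v)$ implies $\alpha(u)=\alpha(v)$. It is a \textbf{walk path} with vertices $z_k=(x_k,s_k)$ if $\alpha=z_k$ on $[u_k,u_{k+1})$, where both $u_k$ and $s_k$ start at $0$ and increase strictly to infinity.
\end{definition}

For regular $\alpha$, the above description gives
\begin{align}\label{eq:Phi}
\Phi\alpha(\sigma(u))=\alpha(u),\qquad
\Phi\alpha(t)\in\overline{\alpha([u,v))}\quad\text{if }\sigma(u)\le t<\sigma(v).
\end{align}
It also shows that the jumps of $\Phi\alpha$ are exactly the jumps $\Delta\alpha(u)$, and that these occur at the times $\sigma(u)$. A walk path is regular, and on $[s_k,s_{k+1})$ it satisfies $\Phi\alpha=z_k$ and $\Psi\alpha=z_{k+1}$, whatever the $u_k$ are.

The next result takes the place of the continuity statement in \cite[prop.~2.3]{SH}. No modulus of continuity of $\ell$ appears in it.

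\begin{proposition}\label{prop:lip}
Let $\alpha=(\beta,\sigma)$ be regular, and let $\alpha'$ be a walk path with vertices $z_k$. Suppose that $|\alpha-\alpha'|\le\eta$ on $[0,u^*)$ and that $\sigma(u^*-)>T+2\eta$. Then $d_T(\Phi\alpha',\Phi\alpha)\le\eta$. If $\sigma$ is strictly increasing, then also $d_T(\Psi\alpha',\Psi\alpha)\le\eta+|z_1|$.
\end{proposition}
\begin{proof}
Let $u_k$ and $s_k$ belong to $\alpha'$, and let $j$ be the largest index with $\sigma(u_j)\le T$. Then $u_j<u^*$ and $s_j\le T+\eta$. Moreover $u_{j+1}<u^*$, since otherwise $\sigma(u^*-)\le s_j+\eta\le T+2\eta$.

Put $t_k=\sigma(u_k)$ for $0\le k\le j+1$. Then $t_0=0$, $t_j\le T<t_{j+1}$ and $|t_k-s_k|\le\eta$. By (\ref{eq:Phi}),
\begin{align*}
|\Phi\alpha-z_k|\le\eta\quad\text{on }\{t_k\}\cup[t_k,t_{k+1}),\qquad 0\le k\le j.
\end{align*}
If the $t_k$ are distinct, a piecewise linear $\lambda$ with $\lambda(t_k)=s_k$ proves the first claim. Otherwise, for each maximal run $t_k=\dots=t_l$, move $t_{k+1},\dots,t_l$ slightly to the right so that they become distinct. As $\Phi\alpha$ is right-continuous, this increases the above bounds by an arbitrarily small amount, and we conclude as before.

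For the second claim put instead $t_0=0$ and $t_k=\sigma((u_{k+1}\wedge u^*)-)$ for $1\le k\le j+1$. These points increase strictly, $t_{j+1}>T$ and $|t_k-s_k|\le\eta$. For $t\in[t_k,t_{k+1})$ with $k\le j$ we have $\ell(t)<u_{k+2}\wedge u^*$, and $\ell(t)\ge u_{k+1}$ if $k\ge1$. Hence $|\Psi\alpha(t)-z_{k+1}|$ is at most $\eta$ if $k\ge1$, and at most $\eta+|z_1|$ if $k=0$. Again take $\lambda$ piecewise linear with $\lambda(t_k)=s_k$.
\end{proof}

\section{A coupling of two random walks}

\paragraph{Smooth norms}
Let $C_b^\infty$ be the space of smooth functions on $\Rm$ which are bounded together with each of their derivatives. For $p>0$, let $\|f\|_p$ be the largest of the supremum norms of the partial derivatives of $f$ of order $0,\dots,\lfloor p\rfloor$ and, if $p\notin\N$, of the $(p-\lfloor p\rfloor)$-H\"older constants of those of order $\lfloor p\rfloor$. For a linear functional $\nu$ on $C_b^\infty$, such as a finite signed measure, put
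\begin{align*}
\|\nu\|_{-p}=\sup\{|\nu f|:f\in C_b^\infty,\ \|f\|_p\le1\}.
\end{align*}
This is a bounded variant of Zolotarev's metric \cite{Zol}. In this section $r\in\N$, and $C$ denotes constants which depend only on $m$ and $r$.

We fix a smooth $\varphi\ge0$ with support in $[-1,1]^m$ such that $\sum_{j\in\mathbb Z^m}\varphi(\cdot-j)=1$. Then $\varphi_h=h^{-m}\varphi(\cdot/h)$ is a probability density for each $h>0$.

Let $\xi_1,\dots,\xi_N$ be independent random vectors in $\Rm$ with laws $\mu_i$, and let $\xi'_1,\dots,\xi'_N$ be independent with laws $\mu'_i$. Given a coupling of the two sequences, write
\begin{align*}
\Gamma=\max_{k\le N}\Big|\sum_{i\le k}(\xi_i-\xi_i')\Big|,\qquad
\delta=\sum_{i\le N}\|\mu_i-\mu_i'\|_{-r}.
\end{align*}
We first prove a bound which loses a power of $\log N$. It combines Lindeberg's method with smoothing, as is classical for the Prohorov distance \cite{Yur,Sak00}. The particular smoothing, by independent noise on all dyadic block sums, is borrowed from the binary tree mechanism of differential privacy \cite{DNPR,CSS}.

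\begin{lemma}\label{lem:tree}
There is a coupling with $\pr(\Gamma>1)\le C(\log_22N)^{2r}\delta$.
\end{lemma}
\begin{proof}
Let $L=\lceil\log_2N\rceil$, and let $I$ run over the dyadic intervals $(j2^l,(j+1)2^l]\subset(0,2^L]$ with $0\le l\le L$. Each index $i\le N$ lies in $L+1$ of them, and each $(0,k]$ with $k\le N$ is a disjoint union of at most $L+1$ of them. Put $a=1/(2L+2)$, and let $\zeta_I$ be random vectors with density $\varphi_a$, independent of each other and of the $\xi_i$. Define $\Xi=(\zeta_I+\sum_{i\in I}\xi_i)_I$, where only indices $i\le N$ are summed, and define $\Xi'$ likewise.

For a Borel set $E$ we have $\pr(\Xi\in E)=\E F(\xi_1,\dots,\xi_N)$, where
\begin{align*}
F(z_1,\dots,z_N)=\int_E\prod_I\varphi_a\Big(y_I-\sum_{i\in I}z_i\Big)\,dy.
\end{align*}
Each $z_i$ occurs in $L+1$ factors. By Leibniz' rule, $F$ as a function of $z_i$ alone satisfies $\|F\|_r\le C((L+1)/a)^r\le C(\log_22N)^{2r}$, uniformly in the other variables. Replacing $\xi_i$ by $\xi'_i$ one index at a time gives
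\begin{align*}
|\pr(\Xi\in E)-\pr(\Xi'\in E)|\le C(\log_22N)^{2r}\delta.
\end{align*}
Take a maximal coupling of $\Xi$ and $\Xi'$, and extend it to the underlying variables. On $\{\Xi=\Xi'\}$ any two corresponding dyadic block sums differ by at most $2a$, so that $\Gamma\le2a(L+1)=1$.
\end{proof}

\paragraph{Removing the logarithm}
By moving a small amount of mass over a bounded distance, two laws can be brought much closer in a slightly weaker norm.

\begin{lemma}\label{lem:surgery}
Let $\xi,\xi'$ have laws $\mu,\mu'$ on $\Rm$, let $\delta_*=\|\mu-\mu'\|_{-r}$, and let $h\in(0,1]$. There are $\tilde\xi,\tilde\xi'$, coupled with $\xi$ and $\xi'$ respectively, whose laws satisfy $\|\tilde\mu-\tilde\mu'\|_{-(r+1)}\le Ch\delta_*$, such that
\begin{align*}
\pr(\tilde\xi\ne\xi)\le Ch^{-r}\delta_*,\qquad\pr(|\tilde\xi-\xi|>3)\le C\delta_*,
\end{align*}
and such that the same two bounds hold for $\tilde\xi'$ and $\xi'$.
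\end{lemma}
\begin{proof}
In this proof $j$ runs over $\mathbb Z^m$. Let $\mu_j=\varphi(\cdot-j)\mu$ and $\mu_j'=\varphi(\cdot-j)\mu'$, with total masses $a_j$ and $a_j'$. Put $\nu_j=\mu_j-\mu_j'$ and $\delta_j=\|\nu_j\|_{-r}$, so that $|a_j-a_j'|\le\delta_j$. If finitely many $f_j$ satisfy $\|f_j\|_r\le1$, then $\|\sum_j\varphi(\cdot-j)f_j\|_r\le C$, because the supports have bounded overlap. Testing $\mu-\mu'$ against such sums yields
\begin{align}\label{eq:sum}
\sum_j\delta_j\le C\delta_*.
\end{align}
The signed measure $\omega_j=\nu_j*\varphi_h$ is carried by $j+[-2,2]^m$ and has total mass $a_j-a_j'$. Its total variation is at most $M\delta_j$, where $M=Ch^{-r}\ge1$, since $\|g*\varphi_h(-\,\cdot)\|_r\le M$ whenever $|g|\le1$. Furthermore $\|f-f(\cdot+z)\|_r\le mh\|f\|_{r+1}$ for $|z|\le h$, and hence
\begin{align}\label{eq:moll}
\|\nu_j-\omega_j\|_{-(r+1)}\le mh\delta_j.
\end{align}

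Let $c_j=1$ if $a_j\wedge a_j'\le M\delta_j$, and $c_j=M\delta_j/(a_j\wedge a'_j)$ otherwise. Put $b_j=c_j(a_j\wedge a_j')\le M\delta_j$. In both cases the total variation of $(1-c_j)\omega_j$ is at most $b_j$. Writing $\omega_j=\omega_j^+-\omega_j^-$, we may therefore add the same non-negative point mass at $j$ to $(1-c_j)\omega_j^-$ and to $(1-c_j)\omega_j^+$, in such a way that the larger of the two total masses becomes $b_j$. Call the resulting measures $\kappa_j$ and $\kappa_j'$, and their masses $k_j$ and $k_j'$. Then
\begin{align*}
\kappa_j'-\kappa_j=(1-c_j)\omega_j,\qquad k_j'-k_j=(1-c_j)(a_j-a_j').
\end{align*}
In particular $k_j,k'_j\in[b_j-\delta_j,b_j]$, whereas $c_ja_j,c_ja_j'\in[b_j,b_j+\delta_j]$.

Now transport $\mu=\sum_j\mu_j$ as follows. The part $(1-c_j)\mu_j$ stays in place. Of the part $c_j\mu_j$, a portion of mass $k_j$ is sent to $\kappa_j$, which moves it by at most $3$. The rest, of mass $c_ja_j-k_j\in[0,2\delta_j]$, is sent to the origin. This defines $(\xi,\tilde\xi)$. The mass moved is at most $(M+1)\sum_j\delta_j$, and the mass moved further than $3$ is at most $2\sum_j\delta_j$. By (\ref{eq:sum}) these are the two probability bounds. Define $(\xi',\tilde\xi')$ in the same way from $\mu_j'$ and $\kappa_j'$.

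Since $(1-c_j)a_j+k_j=(1-c_j)a_j'+k_j'$ for every $j$, the two rests sent to the origin have the same total mass. Therefore
\begin{align*}
\tilde\mu-\tilde\mu'=\sum_j(1-c_j)(\nu_j-\omega_j),
\end{align*}
and (\ref{eq:sum}) and (\ref{eq:moll}) finish the proof.
\end{proof}

One modified step does no harm, and two occur only with a probability of second order. This gives:

\begin{proposition}\label{prop:coupling}
Let $q=4r(r+1)$. There is a coupling of $(\xi_i)_{i\le N}$ and $(\xi_i')_{i\le N}$ with
\begin{align*}
\pr(\Gamma>7)\le C\big(\delta+\delta^2(\log_22N)^q\big).
\end{align*}
\end{proposition}
\begin{proof}
Apply lemma~\ref{lem:surgery} with $h=(\log_22N)^{-2r-2}$ to each pair $\xi_i,\xi_i'$, independently for different $i$. The probability that $\tilde\xi_i\ne\xi_i$ for two or more indices is at most $(Ch^{-r}\delta)^2$. The probability that $|\tilde\xi_i-\xi_i|>3$ for some index is at most $C\delta$. Outside these events the partial sums of $(\xi_i)$ and $(\tilde\xi_i)$ differ by at most $3$. The same holds for the primed sequences.

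By lemma~\ref{lem:tree}, with $r+1$ in place of $r$, we can couple $(\tilde\xi_i)$ and $(\tilde\xi_i')$ so that their partial sums differ by at most $1$, except with probability $C(\log_22N)^{2r+2}h\delta=C\delta$. Now glue the three couplings.
\end{proof}

\section{CTRW Convergence Rates}

\paragraph{Generators}
For a \levy\ process $Z$ in $\Rm$, we call the functional
\begin{align*}
\A f=\lim_{u\downarrow0}u^{-1}\E[f(Z_u)-f(0)],\qquad f\in C_b^\infty,
\end{align*}
its \textbf{generator}. We shall use the standard fact that $k\mapsto|\A e^{i\langle k,\cdot\rangle}|^{1/2}$ is subadditive, which implies
\begin{align}\label{eq:growth}
|\A e^{i\langle k,\cdot\rangle}|\le(1+|k|)^2\sup_{|l|\le1}|\A e^{i\langle l,\cdot\rangle}|.
\end{align}
Constants $C$ still depend only on $m$ and $r$.

\begin{lemma}\label{lem:gen}
Let $Z,Z'$ be \levy\ processes with generators $\A,\A'$.
\begin{enumerate}[i.]
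\item $\|\A\|_{-2}\le C\|\A\|_{-r}$ for every $r\in\N$.
\item If $\eps\in(0,1]$ and $\tau=\inf\{u:|Z_u|>\eps\}$, then $\pr(\tau\le t)\le Ct\eps^{-2}\|\A\|_{-2}$.
\item The laws $P_t,P_t'$ of $Z_t,Z'_t$ satisfy $\|P_t-P_t'\|_{-r}\le t\|\A-\A'\|_{-r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
i.\ Fix a smooth $g_0$ with $g_0(0)=0$, $g_0(z)\ge|z|^2\wedge1$, and $g_0(z)=1$ for $|z|\ge1$. Fix smooth compactly supported $g_1,\dots,g_m$ which agree with the coordinate functions on $\{|z|\le1\}$. If $\|f\|_2\le1$, then $|f-f(0)-\sum_i\partial_if(0)g_i|\le Cg_0$. Since $\A1=0$, and since $\A g\ge0$ whenever $g\ge0=g(0)$, it follows that
\begin{align}\label{eq:finite}
\|\A\|_{-2}\le C\sum_{i=0}^m|\A g_i|.
\end{align}

ii.\ By Dynkin's formula, $\pr(\tau\le t)\le\E g_0(Z_{\tau\wedge t}/\eps)\le t\|\A\|_{-2}\|g_0(\cdot/\eps)\|_2$.

iii.\ Take $Z$ and $Z'$ independent and put $f_u(z)=\E f(z+Z_u+Z'_{t-u})$. Then $\|f_u\|_r\le\|f\|_r$ and $\frac{d}{du}f_u(0)=(\A-\A')f_u$. Integrate over $[0,t]$.
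\end{proof}

\paragraph{Continuous Time Random Walks}
From now on $Z=(B,S)$ is a \levy\ process in $\Rd\times\Rp$ with generator $\A$ and jump measure $\Pi$. The subordinator $S$ is not identically zero, and $\phi$ denotes its Laplace exponent. We assume:
\begin{align}\label{eq:assumption}
\textbf{The paths of $(B,S)$ are almost surely regular.}
\end{align}
This is true if $S$ is strictly increasing, which is the case treated in \cite{SH}. It is also true if $Z$ is compound Poisson and $\Pi(\Rd\times\{0\})=0$. Put $(X,G)=\Phi Z$ and $(Y,D)=\Psi Z$.

\begin{definition}
Let $(J_i,W_i)$ be i.i.d.\ with law $\mu$ on $\Rd\times(0,\infty)$, and let $N_t=\max\{k\ge0:W_1+\dots+W_k\le t\}$. The \textbf{lagging pair} and the \textbf{leading pair} of $\mu$ are
\begin{align*}
(X^\mu_t,G^\mu_t)=\sum_{i=1}^{N_t}(J_i,W_i),\qquad(Y^\mu_t,D^\mu_t)=\sum_{i=1}^{N_t+1}(J_i,W_i).
\end{align*}
The \textbf{step size} of $\mu$ is $\iota=\inf\{a>0:\mu(|z|>a)\le a\}$. Given a real number $n>0$, let $Z'$ be the compound Poisson process with rate $n$ and jump law $\mu$. Its generator is $\A'f=n\int(f-f(0))\,d\mu$. The \textbf{discrepancy} of order $p$ is
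\begin{align*}
\rho_p=\|\A'-\A\|_{-p},
\end{align*}
and the \textbf{discrepancy at scale $\eps$} is
\begin{align*}
\Delta_r(\eps)=\sup\{|(\A'-\A)f(\cdot/\eps)|:\|f\|_r\le1\}.
\end{align*}
\end{definition}

The paths of $Z'$ are walk paths, so $\Phi Z'$ and $\Psi Z'$ are the lagging and the leading pair of $\mu$, whatever $n$ is. Directly from the definitions,
\begin{align}\label{eq:scale}
\Delta_r(\eps)\le\Delta_r(\eps/a)\le a^r\Delta_r(\eps),\qquad
\Delta_{\lceil p\rceil}(\eps)\le m\,\eps^{-p}\rho_p
\end{align}
for $a\ge1$ and $\eps\le1$.

\paragraph{Triangular arrays}
Consider an array whose $n$-th row $(J^n_i,W^n_i)_{i\in\N}$ is i.i.d.\ with law $\mu_n$, and let $(B^n_u,S^n_u)=\sum_{i\le nu}(J^n_i,W^n_i)$. We write $X^n,G^n,Y^n,D^n,\iota_n,\A_n$ and $\rho_p(n)$ for the objects which belong to the law $\mu_n$ and the rate $n$. The following form of the classical convergence criterion shows that $\rho_p$ measures exactly the hypothesis made in \cite{SH}.

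\begin{lemma}\label{lem:equiv}
Let $p>2$. Then $(B^n,S^n)\Rightarrow(B,S)$ in $J$ if and only if $\rho_p(n)\to0$. In this case $\iota_n=O(n^{-1/3})$.
\end{lemma}
\begin{proof}
Convergence in $J$ is equivalent to convergence in law at time $1$ \cite{Sko}. This in turn is equivalent to $\A_ne^{i\langle k,\cdot\rangle}\to\A e^{i\langle k,\cdot\rangle}$, locally uniformly in $k$ \cite[XVII.1]{Fel}, and the latter follows from $\rho_p(n)\to0$.

Conversely, assume this convergence of exponents. By (\ref{eq:growth}) and Fourier inversion, $\A_nf\to\A f$ for all smooth $f$ which are constant outside a compact set. By (\ref{eq:finite}), $\sup_n\|\A_n\|_{-2}<\infty$. Let $\chi$ be smooth with compact support, $0\le\chi\le1$, and $\chi=1$ near the origin. The set $\{\chi f:\|f\|_p\le1\}$ is totally bounded for $\|\cdot\|_2$ by the Arzel\`a--Ascoli theorem, so $\A_n\to\A$ uniformly on it. Also $|\A_n((1-\chi)f)|\le\A_n(1-\chi)$ for $|f|\le1$, and similarly for $\A$. Hence $\limsup\rho_p(n)\le2\int(1-\chi)\,d\Pi$, which can be made arbitrarily small.

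Finally, $n\mu_n(|z|>a)\le\A_ng_0(\cdot/a)\le Ca^{-2}\|\A_n\|_{-2}$ for $a\le1$, which gives the bound on $\iota_n$.
\end{proof}

We can now state the first main result. It holds for every law $\mu$ on $\Rd\times(0,\infty)$ and every rate $n>0$. The limit process and the horizon $T>0$ enter only through
\begin{align*}
b=\frac1{\phi(1/(T+1))},\qquad K=3+b\,\|\A\|_{-2}.
\end{align*}

\begin{theorem}\label{th:rate}
Let $r\in\N$ and $q=4r(r+1)$. If $\eps\in(0,1]$ satisfies $b\,\Delta_r(\eps)\le\eps$, then
\begin{align}\label{eq:main1}
\pi_T\big((X^\mu,G^\mu),(X,G)\big)\le C\big(\eps+\eps^2(\log K)^q\big),
\end{align}
where $C$ depends only on $d$ and $r$. In particular, for every $p>0$,
\begin{align}\label{eq:main2}
\pi_T\big((X^\mu,G^\mu),(X,G)\big)\le C_1\,\rho_p^{1/(p+1)},
\end{align}
where $C_1=Cb^{1/(p+1)}(\log K)^{q/2}$ and $r=\lceil p\rceil$. If $S$ is strictly increasing, then
\begin{align}\label{eq:main3}
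\iota\le\pi_T\big((Y^\mu,D^\mu),(Y,D)\big)\le\iota+C_1\,\rho_p^{1/(p+1)},
\end{align}
and the last term may be replaced by the right side of (\ref{eq:main1}).
\end{theorem}
\begin{proof}
We may assume $\eps\le1/32$. Running $Z$ and $Z'$ at $b$ times their speed multiplies both generators by $b$ and does not change their images under $\Phi$ and $\Psi$. So we may also assume $b=1$. Then Markov's inequality gives
\begin{align}\label{eq:tail}
\pr(S_{k-1}\le T+1)\le e\,\E e^{-S_{k-1}/(T+1)}=e^{2-k},\qquad k\in\N.
\end{align}
Since $\|\A'-\A\|_{-r}=\Delta_r(1)\le1$, lemma~\ref{lem:gen}(i), applied with the order $r\vee2$, shows that $\|\A'\|_{-2}\le CK$.

\emph{The coupling.} Call $[k-1,k]$ the $k$-th block, and divide each block into $N=\lceil K^2\eps^{-5}\rceil$ cells of equal length. In the $k$-th block, apply proposition~\ref{prop:coupling} to the increments of $k^2Z/\eps$ and $k^2Z'/\eps$ over the cells. By lemma~\ref{lem:gen}(iii) and (\ref{eq:scale}) we have $\delta\le\Delta_r(\eps/k^2)\le k^{2r}\eps$. Extend this coupling to the whole increment paths over the block. Do so independently for different blocks, and concatenate. This defines a coupling of $Z$ and $Z'$.

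\emph{Inside the cells.} Call a path $\alpha$ simple on a cell $[v,v']$ if there is a point $w\in(v,v')$ such that
\begin{align*}
|\alpha-\alpha(v)|\le2\eps\ \text{ on }[v,w),\qquad|\alpha-\alpha(v')|\le2\eps\ \text{ on }[w,v'].
\end{align*}
Let $\tau=\inf\{u\ge v:|Z_u-Z_v|>\eps\}$ and $\tau'=\inf\{u\ge\tau:|Z_u-Z_\tau|>\eps\}$. If $\tau'>v'$, then $Z$ is a.s.\ simple on the cell. Indeed, if $\tau<v'$ we take $w=\tau$; otherwise any $w$ will do, as $Z$ is a.s.\ continuous at $v'$. By the strong Markov property and lemma~\ref{lem:gen}(ii), $\pr(\tau'\le v')\le(CK/(N\eps^2))^2$. The same applies to $Z'$. So both paths are simple on all cells of a given block, except with probability $CK^2/(N\eps^4)\le C\eps$.

\emph{The number of blocks.} Call the $k$-th block good if both paths are simple on all its cells and
\begin{align*}
|(Z_v-Z_{k-1})-(Z'_v-Z'_{k-1})|\le7\eps/k^2
\end{align*}
at all endpoints $v$ of these cells. Put $\eps'=\eps+\eps^2(\log K)^q$, and note that $\eps^2(\log_22N)^q\le C\eps'$. The $k$-th block is therefore bad with probability at most $Ck^{4r}\eps'$. Let $k^*$ be the first integer with $S_{k^*}>T+1$. The event $\{k\le k^*\}=\{S_{k-1}\le T+1\}$ is independent of the $k$-th block. By (\ref{eq:tail}), the probability that one of the first $k^*$ blocks is bad is at most
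\begin{align*}
\sum_{k\ge1}e^{2-k}Ck^{4r}\eps'\le C\eps'.
\end{align*}

\emph{Conclusion.} Suppose that the first $k^*$ blocks are good. Then $|Z_v-Z'_v|\le7\eps\sum k^{-2}\le12\eps$ at all cell endpoints $v\le k^*$. Let $\theta$ be a piecewise linear homeomorphism of $\Rp$ which fixes these endpoints and which, in each of the cells between them, maps the point $w$ of $Z$ to that of $Z'$. Then $|Z-Z'\circ\theta|\le16\eps$ on $[0,k^*]$. The walk path $Z'\circ\theta$ has the same vertices as $Z'$, and a.s.\ $S_{k^*-}=S_{k^*}>T+32\eps$. Proposition~\ref{prop:lip} gives $d_T(\Phi Z',\Phi Z)\le16\eps$, which proves (\ref{eq:main1}).

For (\ref{eq:main2}) take $\eps=(mb\rho_p)^{1/(p+1)}$. If $\eps>1$ there is nothing to prove. Otherwise $b\Delta_r(\eps)\le\eps$ by (\ref{eq:scale}), and we use (\ref{eq:main1}) together with $\pi_T\le1$ and the inequality $1\wedge a^2\le a$.

If $S$ is strictly increasing, then on the same event proposition~\ref{prop:lip} gives $d_T(\Psi Z',\Psi Z)\le16\eps+|(J_1,W_1)|$. This yields the upper bounds for the leading pair. For the lower bound, note that $(Y_0,D_0)=0$ and $(Y^\mu_0,D^\mu_0)=(J_1,W_1)$. Hence $d_T\ge|(J_1,W_1)|$ in every coupling.
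\end{proof}

\begin{remark}
Lemma~\ref{lem:equiv} and theorem~\ref{th:rate} contain the limit theorem \cite[th.~3.6]{SH}, and attach a rate to every array with positive waiting times to which it applies. They also show that the two pairs can converge at very different speeds. Let $B=0$, let $S$ be the gamma subordinator, and let $n\mu$ be the restriction of $\Pi$ to $\{s>h\}$. Then $\rho_1\le h$ and $n\sim\log(1/h)$ as $h\to0$. The error of the lagging pair is $O(\sqrt h)$, whereas that of the leading pair is at least of order $1/\log(1/h)$.
\end{remark}

\begin{remark}
For a centred walk with a Brownian limit of the same covariance and $2<p\le3$, Taylor's formula bounds the discrepancy by a multiple of the Lyapunov fraction. So (\ref{eq:main2}) extends Borovkov's estimate \cite{Bor}, in the case of i.i.d.\ rows. (For larger $p$, Sakhanenko's Gaussian estimate \cite{Sak06} needs no matching of higher moments, and it does not follow from ours.)

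As an example, let $\pr(W>t)=t^{-\beta}$ for $t\ge1$, where $0<\beta<1$. Suppose that, given $W$, the jump $J$ is centred, with a fixed covariance and bounded third absolute moment. For the steps $(n^{-1/2}J,n^{-1/\beta}W)$, a Taylor expansion in the space variable gives $\Delta_3(\eps)=O(n^{-1/2}\eps^{-3}+n^{1-1/\beta}\eps^{-1})$. Both pairs therefore converge at the rate $O(n^{-1/8}+n^{-(1-\beta)/(2\beta)})$.
\end{remark}

\begin{remark}
Assumption (\ref{eq:assumption}) is necessary for convergence. Suppose that $(B^n,S^n)\Rightarrow(B,S)$ and that (\ref{eq:assumption}) fails. Then $S$ is compound Poisson, and by right-continuity two times which violate regularity can be taken rational. So $c=\pr(S_u=0,|B_u|>a)>0$ for some $u,a>0$. Since $B^n_u=X^n(S^n_u)$, the portmanteau theorem gives
\begin{align*}
\liminf_n\pr\Big(\sup_{v\le t}|X^n_v|>a\Big)\ge c\qquad\text{for every }t>0.
\end{align*}
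As $X^n_0=0$, no subsequence of $X^n$ is tight in $J$. In particular, the question in \cite[rem.~3.10]{SH} has a negative answer when $S$ is compound Poisson and $B\not\equiv0$ is independent of $S$. For the leading pair, strict increase of $S$ is necessary, since otherwise $D_0>0$ while $D_0^n\to0$.
\end{remark}

\section{CTRW Lower Bounds}

In this section the constants $c,C>0$ may also depend on $p$ and on the law of $Z$.

\paragraph{Optimality of the exponent}
We say that $\Pi$ has \textbf{polar form} on $[w_0,w_1]\subset(0,\infty)$, $w_0<w_1$, if its restriction to $\Rd\times[w_0,w_1]$ is the image of $\kappa(d\theta)\,g(w)\,dw$ under $(\theta,w)\mapsto(w^a\theta,w)$. Here $a\in\mathbb R$, $\kappa$ is a probability measure on $\Rd$, and $g$ is bounded away from $0$ and $\infty$. This covers the uncoupled limits with a stable, tempered stable or gamma clock, for which $\kappa$ is concentrated at the origin. It also covers the self-similar coupled limits, such as those of \levy\ walks ($a=1$).

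\begin{theorem}\label{th:sharp}
Let $S$ be strictly increasing, and let $\Pi$ have polar form on some $[w_0,w_1]\subset(0,T)$. For every $p>2$ there are a triangular array and a constant $c_T>0$ such that $\rho_p(n)\to0$ and, for all large $n$,
\begin{align*}
\pi_T\big((X^n,G^n),(X,G)\big)&\ge c_T\,\rho_p(n)^{1/(p+1)},\\
\pi_T\big((Y^n,D^n),(Y,D)\big)&\ge\iota_n+c_T\,\rho_p(n)^{1/(p+1)}.
\end{align*}
\end{theorem}
\begin{proof}
In this proof constants may depend on $T$. Let $r=\lceil p\rceil$, fix a small $\eps>0$, and put $I=[w_0,w_0+\eps]$. Let $Q$ be the Gauss quadrature of $g(w)\,dw$ on $I$ with $r$ nodes. It is a positive measure with the same integrals of polynomials of degree at most $2r-1$. For a number $R$ to be chosen later, replace $\kappa(d\theta)g(w)\,dw$ by $\kappa(d\theta)Q(dw)$ on $\{|\theta|\le R\}\times I$. This turns $\Pi$ into a measure $\Pi^\eps$. Let $Z^\eps$ be the \levy\ process with generator $\A^\eps f=\A f+\int f\,d(\Pi^\eps-\Pi)$. Its time component is again strictly increasing.

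If $\|f\|_p\le1$ and $|\theta|\le R$, then on $I$ the function $w\mapsto f(w^a\theta,w)$ is within $C_R\eps^p$ of a polynomial of degree less than $r$. The mass replaced is $O(\eps)$, and so $\|\A^\eps-\A\|_{-p}\le C_R\eps^{p+1}$. Let $\mu_n$ be the law of $Z^\eps_{1/n}$. By lemma~\ref{lem:equiv}, $\|\A_n-\A^\eps\|_{-p}\to0$ and $\iota_n\to0$. Hence $\rho_p(n)\le2C_R\eps^{p+1}$ for large $n$.

Put $\eta=\eps/(10(r+1))$. There is an interval $(w_*-5\eta,w_*+5\eta)\subset I$ which contains no node of $Q$. Let $E$ be the event that $|\Delta S_u-w_*|\le\eta$ and $S_u\le T$ for some $u$. Choose $u_0>0$ with $\pr(S_{u_0}\le T-w_1)\ge1/2$. The jumps of $S$ with size within $\eta$ of $w_*$ occur at a rate of order $\eps$, independently of the rest of $S$. Requiring exactly one of them before time $u_0$ shows that $\pr(E)\ge c_1\eps$, where $c_1>0$ depends neither on $\eps$ nor on $R$.

Let $E_n$ be the event that $|W^n_k-w_*|\le3\eta$ and $W_1^n+\dots+W^n_{k-1}\le T+1$ for some $k$. Summing over $k$ and using Markov's inequality,
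\begin{align*}
\pr(E_n)\le e^{T+1}\,\frac{n\,\pr(|W^n_1-w_*|\le3\eta)}{n\,(1-\E e^{-W^n_1})}.
\end{align*}
As $n\to\infty$, the denominator tends to a limit which is at least $\int_{w_0+\eps}^{w_1}(1-e^{-w})g(w)\,dw\ge c$. The upper limit of the numerator is at most
\begin{align*}
\Pi^\eps(\Rd\times[w_*-3\eta,w_*+3\eta])\le C\eps\,\kappa(|\theta|>R).
\end{align*}
We can therefore fix $R$, independently of $\eps$, so that $\pr(E_n)\le c_1\eps/2$ for large $n$.

On $E$, the process $G$ jumps by $\Delta S_u$ at time $S_u\le T$, and $D$ jumps by the same amount at time $S_{u-}\in(0,T]$. If either pair is at distance $d_T<\eta$ from its limit, it has a matching jump before time $T+1$, and so $E_n$ occurs. In every coupling, then, $d_T\ge\eta$ with probability at least $c_1\eps/2$. Thus for large $n$ both Prohorov distances are at least $\eta\wedge(c_1\eps/2)$. It remains to let $\eps=\eps_n$ tend to zero so slowly that these estimates hold in the $n$-th row and $\iota_n=o(\eps_n)$.
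\end{proof}

\paragraph{A converse}
The discrepancy $\rho_p$ itself cannot be bounded in terms of $\pi_T$. The lagging pair does not depend on the rate $n$, and on $[0,T]$ it reveals little about steps with a waiting time above $T$. We therefore fix the rate and discount long times. Given $\mu$, put
\begin{align}\label{eq:rate}
n=\frac{\phi(1)}{1-\E e^{-W_1}},
\end{align}
so that the time components of $Z$ and $Z'$ have the same Laplace exponent at $1$. Abbreviate $y=(X,G)$ and $y'=(X^\mu,G^\mu)$, and define
\begin{align*}
\hat\pi=\sup_{T>0}e^{-T/2}\pi_T(y',y),\qquad
\hat\rho_p=\sup\{|(\A'-\A)(e^{-s}f)|:\|f\|_p\le1\}.
\end{align*}
The second expression makes sense because both generators depend only on the values of a function on $\{s\ge0\}$. Along a sequence of laws $\mu$, weak convergence $y'\Rightarrow y$ is equivalent to $\hat\pi\to0$.

A time shift of size $\eps$ can change the value of $y$ by an amount of order $\sqrt\eps$. Running extrema are monotone and so, on average, much less sensitive. The Wiener--Hopf factorization allows us to recover the generator from them. For $k\in\Rm$, and for $f\ge0$ with $\|f\|_1\le1$ and $f=0$ on $\{|z|\le3\}$, consider the functionals
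\begin{gather*}
H^{k,+}_t(y)=\exp\Big(i\sup_{v\le t}\langle k,y_v\rangle\Big),\qquad
H^{k,-}_t(y)=\exp\Big(i\inf_{v\le t}\langle k,y_v\rangle\Big),\\
H^f_t(y)=\prod_{0<v\le t}\big(1-f(\Delta y_v)\big).
\end{gather*}
Let $\ee$ be a standard exponential variable independent of $Z$ and $Z'$. Put $\psi(k)=-\A(e^{i\langle k,z\rangle-s})$, and define $\psi'$ in the same way from $\A'$.

\begin{lemma}\label{lem:WH}
We have
\begin{align*}
\E H^{k,+}_\ee(y)\ \E H^{k,-}_\ee(y)=\frac{\phi(1)}{\psi(k)},\qquad
\E H^f_\ee(y)=\frac{\phi(1)}{\phi(1)+\A(e^{-s}f)},
\end{align*}
and the same formulae hold for $y'$, $\psi'$ and $\A'$.
\end{lemma}
\begin{proof}
Let $\zeta=\inf\{u:S_u>\ee\}$, so that $\pr(\zeta>u\mid Z)=e^{-S_u}$. Hence $(Z_u)_{u<\zeta}$ has the law of a \levy\ process $Z^\dagger$ killed at an independent exponential time of rate $\phi(1)$. Here $Z^\dagger$ is the Esscher transform of $Z$ with density $e^{u\phi(1)-S_u}$. It satisfies $\E e^{i\langle k,Z^\dagger_u\rangle}=e^{-u(\psi(k)-\phi(1))}$ and has the jump measure $e^{-s}\Pi$.

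Almost surely $y$ is continuous at $\ee$. By (\ref{eq:Phi}) and the statement following it, the sets $y([0,\ee])$ and $Z([0,\zeta))$ have the same closure, and the two paths have the same jumps on these intervals. The second formula now follows from the exponential formula for the jumps of $Z^\dagger$.

The Wiener--Hopf factorization \cite[\S45]{Sat} states that the characteristic function of a real \levy\ process at an independent exponential time is the product of the characteristic functions of its supremum and its infimum up to that time. Applied to $\langle k,Z^\dagger\rangle$, it gives the first formula. The paths of $Z'$ are regular too, so by (\ref{eq:rate}) the same proof applies to $y'$.
\end{proof}

\begin{lemma}\label{lem:stable}
We have
\begin{align*}
|\E H^{k,\pm}_\ee(y')-\E H^{k,\pm}_\ee(y)|\le C(1+|k|)\hat\pi,\qquad
|\E H^f_\ee(y')-\E H^f_\ee(y)|\le C\hat\pi.
\end{align*}
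\end{lemma}
\begin{proof}
Let $H$ be one of the three functionals, and put $a=1+|k|$ or $a=1$ accordingly. Let $\tau_0=0$ and $\tau_{j+1}=\inf\{u>\tau_j:|Z_u-Z_{\tau_j}|>1\}$. These times are finite and tend to infinity, and the $S_{\tau_j}$ form a renewal sequence which tends to infinity. So the number $O_T$ of indices $j\ge0$ with $S_{\tau_j}\le T$ satisfies $\E O_T\le CT$ for $T\ge2$.

By (\ref{eq:Phi}), $|y-Z_{\tau_j}|\le1$ on $[S_{\tau_j},S_{\tau_{j+1}})$. Inside such an interval the running extrema of $\langle k,y\rangle$ move by at most $2m|k|$, and no jump of $y$ exceeds $2$. This has two consequences.
\begin{enumerate}[(a)]
\item The total variation of $t\mapsto H_t(y)$ on $[0,T]$ is at most $CaO_T$.
\item If $|y'\circ\lambda-y|\le\eps\le1/4$ on $[0,T]$, then $|H_{\lambda(t)}(y')-H_t(y)|\le CaO_T\eps$ for $t\le T$.
\end{enumerate}
In the case of $H^f$, (b) holds because corresponding jumps differ by at most $2\eps$, so that only jumps of $y$ larger than $2$ contribute.

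Let $T\ge2$ and $\pi_T(y',y)<\eps\le1/4$. Couple the processes so that, with probability at least $1-\eps$, there is a $\lambda$ as in (b) with $|\lambda(t)-t|\le\eps$ on $[0,T]$. On this event, for $t\le T-1$, the point $\lambda^{-1}(t)$ lies in $[0,T]$ and within $\eps$ of $t$. Hence $|H_t(y')-H_t(y)|$ is at most $CaO_T\eps$ plus the variation of $H(y)$ on $[t-\eps,t+\eps]\cap[0,T]$. By (a), the integral of the latter over $t$ is at most $CaO_T\eps$. Using $|H|\le1$ off the event, we obtain
\begin{align*}
\int_0^{T-1}|\E H_t(y')-\E H_t(y)|\,dt\le CaT^2\pi_T(y',y)\le CaT^2e^{T/2}\hat\pi.
\end{align*}
This bound is trivial if $\pi_T(y',y)\ge1/4$. Now multiply it by $e^{2-T}$ and sum over $T=2,3,\dots$.
\end{proof}

These two lemmas lead to our second main result.

\begin{theorem}\label{th:converse}
Let $p\ge d+7$. There are constants $c,C>0$, depending only on $p$ and the law of $(B,S)$, such that for every law $\mu$ on $\Rd\times(0,\infty)$
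\begin{align*}
c\,(1\wedge\hat\rho_p)\le\hat\pi\le C\,\hat\rho_p^{\,1/(p+1)}.
\end{align*}
\end{theorem}
\begin{proof}
For the lower bound we may assume that $\hat\pi$ is smaller than any given constant. By lemmas~\ref{lem:WH} and \ref{lem:stable},
\begin{align*}
\Big|\frac1{\psi'(k)}-\frac1{\psi(k)}\Big|\le C(1+|k|)\hat\pi.
\end{align*}
As $\psi$ is bounded on $\{|k|\le1\}$ and $\hat\pi$ is small, we get $|\psi'|\le C$ on this set. Apply (\ref{eq:growth}) to the Esscher transforms of $Z$ and $Z'$. This gives $|\psi(k)|+|\psi'(k)|\le C(1+|k|)^2$ for all $k$, and therefore
\begin{align*}
|\psi'(k)-\psi(k)|\le C(1+|k|)^5\hat\pi.
\end{align*}
If $\|f\|_p\le1$ and $f$ is supported in $\{|z|\le4\}$, then its Fourier transform is bounded by $C(1+|k|)^{-m-6}$. Fourier inversion yields
\begin{align}\label{eq:linear}
|(\A'-\A)(e^{-s}f)|\le C\hat\pi.
\end{align}
Next let $f$ be as in the definition of $H^f$. Then $0\le\A(e^{-s}f)\le\Pi(|z|>3)$, and since $\hat\pi$ is small, the second parts of the two lemmas give (\ref{eq:linear}) again. For a general $f$ with $\|f\|_p\le1$, fix a smooth $\chi$ with $0\le\chi\le1$ which equals $1$ on $\{|z|\le3\}$ and $0$ outside $\{|z|\le4\}$, and write
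\begin{align*}
f=\chi f+(1-\chi)(1+f)-(1-\chi).
\end{align*}
Each term is a bounded multiple of a function of one of the two kinds. Hence $\hat\rho_p\le C\hat\pi$.

For the upper bound fix $T>0$. Let $\chi_T(s)$ be smooth with values in $[0,1]$, equal to $1$ on $[0,T+1]$ and to $0$ outside $[-1,T+2]$, with derivatives bounded uniformly in $T$. In $Z$ and in $Z'$, replace each jump $(x,w)$, independently with probability $1-\chi_T(w)$, by $z_*=(0,T+2)$. The paths remain regular. The lagging pairs do not change on $[0,T+1]$, so $\pi_T(y',y)$ does not change. The new generators are
\begin{align*}
f\mapsto\A\big(\chi_T\,(f-f(z_*))\big)\qquad\text{and}\qquad f\mapsto\A'\big(\chi_T\,(f-f(z_*))\big),
\end{align*}
and so the new discrepancy is at most $Ce^T\hat\rho_p$. The new Laplace exponent at $1/(T+1)$ is at least $\phi(1/(T+1))/2$, which by concavity is at least $\phi(1)/(2T+2)$. Thus the new constants $b$ and $K$ are at most $C(T+1)$. By (\ref{eq:main2}),
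\begin{align*}
\pi_T(y',y)\le C\big((T+1)e^T\hat\rho_p\big)^{1/(p+1)}(\log(T+3))^{q/2}\le Ce^{T/2}\hat\rho_p^{\,1/(p+1)},
\end{align*}
with $C$ independent of $T$.
\end{proof}

\begin{remark}
Neither exponent in theorem~\ref{th:converse} can be improved. If $\rho_p$ is small for some rate, then this rate differs from (\ref{eq:rate}) by a factor $1+O(\rho_p)$, and hence $\hat\rho_p\le C\rho_p$. So the arrays of theorem~\ref{th:sharp} attain the upper bound.

For the lower bound, let $S$ be strictly increasing, and add to $Z$ independent jumps of size $z_0=(0,1)$ at a small rate $\eps$. This changes $y$ on $[0,T]$ with probability at most $C(T+1)\eps$. Let $\mu$ be the law of the new process at a sufficiently small time. Then $\hat\pi\le C\eps$, by lemma~\ref{lem:equiv} and theorem~\ref{th:rate} applied to the new process. On the other hand, $\A$ is not a multiple of the functional $f\mapsto f(z_0)-f(0)$. So some smooth $f$ with compact support has $\A f=0$ and $f(z_0)\ne f(0)$, and testing against it gives $\hat\rho_p\ge c\eps$.
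\end{remark}

In particular, the lagging pairs of an array converge at a polynomial rate, as measured by $\hat\pi$, if and only if $\hat\rho_p$ decays polynomially. Our results do not say where between the two bounds the rate of an individual array lies. We also do not know whether the second order term $\eps^2(\log K)^q$ in (\ref{eq:main1}), which is negligible for any fixed limit process, can be dropped altogether.

\end{document}
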